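\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf ON CONVEX SUBSEQUENCES OF RANDOM WALKS}
\vspace{.5cm}

\begin{quotation}
\noindent{\it Abstract:}
We find the order of the longest convex subsequence of an $n$-step random walk with finite variance, for all lattice step laws and for all step laws satisfying Cram\'er's condition. In the second case the order is $n^{1/4}$. For the simple random walk it is $n^{1/5}$. For a general lattice walk it is given by an explicit formula involving the rational approximations of the mean. No walk with finite positive variance falls outside these two exponents. The upper bounds rest on a bound, uniform over convex curves, for the number of contacts between a walk and a curve.
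\end{quotation}

\section{Introduction and Main Results}
\label{sec:intro}

Let $X_1,X_2,\ldots$ be i.i.d.\ with mean $\mu$ and variance $\sigma^2\in(0,\infty)$, and let $S_0=0$, $S_t=X_1+\cdots+X_t$. A \textit{chain} with $k$ edges is a sequence of times $t_0<t_1<\cdots<t_k$ whose slopes
\[
y_i=\frac{S_{t_i}-S_{t_{i-1}}}{\ell_i},\qquad \ell_i=t_i-t_{i-1},
\]
satisfy $y_1<y_2<\cdots<y_k$. Let $L_n$ be the largest number of edges of a chain with times in $[0,n]$. Thus $L_n+1$ is the length of the longest strictly convex subsequence of $S_0,\ldots,S_n$.

The study of monotone and convex subsequences goes back to Erd\H{o}s and Szekeres (1935). For $n$ independent uniform points in a triangle, Ambrus and B\'ar\'any (2009) proved that the longest convex chain has order $n^{1/3}$. Bates and Sen (2026) obtained the leading constant for continuous densities as the value of a variational problem.

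For random walks, Angel, Balka and Peres (2017) showed that the longest \textit{monotone} subsequence of a centered walk has length $n^{1/2+o(1)}$. A convex sequence consists of two monotone ones, so their theorem gives $L_n\le n^{1/2+o(1)}$. In the other direction, the vertices of the greatest convex minorant form a chain. For continuous steps it has about $\log n$ edges; see Sparre Andersen (1954) and Abramson, Pitman, Ross and Uribe Bravo (2011). We know of no earlier work devoted to $L_n$, and of no better bounds than
\[
\log n\ \lesssim\ L_n\ \le\ n^{1/2+o(1)} .
\]
This leaves three questions open.
\begin{list}{}{\setlength{\leftmargin}{30pt}}
\item[\textbf{Q1:}] What is the order of magnitude of $L_n$?
\item[\textbf{Q2:}] Is the growth exponent the same for all walks with finite variance, as it is for monotone subsequences of centered walks?
\item[\textbf{Q3:}] If not, which walks have the shortest convex subsequences?
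\end{list}
\medskip

We consider two hypotheses on the steps.
\begin{list}{}{\setlength{\leftmargin}{30pt}}
\item[\textbf{W1:}] Cram\'er's condition holds: $\limsup_{|u|\to\infty}|Ee^{iuX_1}|<1$.
\item[\textbf{W2:}] $X_1$ is integer valued.
\end{list}
Every law with an absolutely continuous component satisfies {\bf W1}. Replacing $X_i$ by $(X_i-a)/b$ with $b>0$ does not change $L_n$, so {\bf W2} covers all lattice laws. Write $\|x\|$ for the distance from $x$ to $\ZZ$, and set
\begin{equation}\label{rho}
\rho_n=\min\Big\{n^{1/4},\ \min_{q\in\ZZ,\,q\ge1}\big(q^2n+q\,\|q\mu\|\,n^{3/2}\big)^{1/5}\Big\}.
\end{equation}
Note that $n^{1/5}\le\rho_n\le n^{1/4}$.

Throughout, $c$ and $C$ are positive constants that depend only on the law of $X_1$ and may change from line to line. For a sequence $r_n$ we consider the two statements
\begin{align}
P(L_n<\eps r_n)&\le C\eps &&\text{for all } n\ge1,\ \eps>0,\label{LB}\\
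P(L_n>xr_n)&\le Ce^{-cx} &&\text{for all } n\ge1,\ x>0.\label{UB}
\end{align}
When both hold we say that $L_n$ \textit{has order} $r_n$. In that case $cr_n\le EL_n\le Cr_n$.

\begin{thm}\label{thm:main}
Suppose that $0<\sigma^2<\infty$. Then:\\
(i) \ \eqref{LB} holds with $r_n=n^{1/5}$, and \eqref{UB} holds with $r_n=n^{1/4}$.\\
(ii) \ Under {\bf W1}, $L_n$ has order $n^{1/4}$.\\
(iii) \ Under {\bf W2}, $L_n$ has order $\rho_n$.
\end{thm}

Part (iii) shows that the answer to {\bf Q2} is negative, even among walks with steps in $\{0,1\}$. Recall that the irrationality exponent of an irrational $\mu$ is the supremum $\omega\in[2,\infty]$ of those $\nu$ for which $|\mu-p/q|<q^{-\nu}$ has infinitely many solutions.

\begin{cor}\label{cor:lattice}
Suppose that {\bf W2} holds.\\
(i) \ If $\mu$ is rational, then $L_n$ has order $n^{1/5}$. This includes the simple random walk.\\
(ii) \ $L_n$ has order $n^{1/4}$ if and only if $\inf_{q\ge1}q^3\|q\mu\|>0$. This holds for Lebesgue almost every $\mu$.\\
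(iii) \ If $\mu$ is irrational with irrationality exponent $\omega$, then
\[
\limsup_{n\to\infty}\frac{\log EL_n}{\log n}=\frac14,\qquad
\liminf_{n\to\infty}\frac{\log EL_n}{\log n}=\min\Big\{\frac14,\ \frac{1+1/\omega}{5}\Big\}.
\]
\end{cor}

So there is no growth exponent when $\omega>4$. The next result answers {\bf Q3}.

\begin{cor}\label{cor:minimal}
If $X_1$ is supported on a set $a+b\ZZ$, $b>0$, with $(\mu-a)/b$ rational, then $L_n$ has order $n^{1/5}$. In every other case $L_n/n^{1/5}\to\infty$ in probability.
\end{cor}

\begin{rem}\rm
The largest subset of $\{(t,S_t):0\le t\le n\}$ in convex position has between $L_n+1$ and $L_n+L_n'$ points, where $L_n'$ is the analogue of $L_n$ for the walk $-S$. All the results above therefore hold for this quantity too. Strict convexity matters: the zeros of the simple random walk form a weakly convex subsequence of order $\sqrt n$.
\end{rem}

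\begin{rem}\rm
For non-lattice laws that violate {\bf W1} we obtain only Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:minimal}, and not the exact order. We do not prove a limit law for $L_n$.
\end{rem}

The expected number of long chains is dominated by rare paths that stay close to a curve, so a plain first moment bound is too weak. Section~\ref{sec:contacts} excludes such paths, for all convex curves at once. Section~\ref{sec:greedy} reduces the lower bounds to an estimate for a Green function. The results stated above are proved in Appendix A. Appendix B lists the standard facts (F1)--(F5) that we use. We write $Z_t=S_t-\mu t$ for the centered walk and $\xi$ for a copy of $X_1-\mu$.

\section{Contacts with convex curves}
\label{sec:contacts}

Fix $K\ge1$; constants in this section may also depend on $K$. Let $m=4^d$ with $d\ge0$ an integer. A set of times is \textit{$u$-separated} if any two of its elements differ by at least $u$.

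\begin{thm}\label{thm:contacts}
There is an event $E_m$ with $P(E_m)\ge3/4$ on which the following holds. For every convex $f:[0,m]\to\RR$ with Lipschitz constant at most $K/\sqrt m$, and every $u\in[1,m]$, each $u$-separated subset of $\{t<m:Z_t=f(t)\}$ has at most $C\sqrt{m/u}$ elements.
\end{thm}

For a single curve this is the usual order of a local time. What matters here is that no logarithm is lost in taking the supremum over $f$. The closest results we know are those of Bass and Burdzy (2001, 2023), who bound Brownian local time uniformly over H\"older curves of index above $1/2$. Convex curves have small metric entropy, and this allows a direct proof for all walks with finite variance, by a discrete Tanaka formula and chaining.

Let $\mathcal C$ be the class of convex functions on $[0,m]$ with Lipschitz constant at most $K/\sqrt m$ and with $|f|\le(4\sigma+K)\sqrt m$. Put $w_j=2^{-j}\sqrt m$ for $0\le j\le d$. By (F4) there are sets $\mathcal C_j\subset\mathcal C$ with
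\begin{equation}\label{entropy}
\log|\mathcal C_j|\le C2^{j/2}
\end{equation}
such that each $f\in\mathcal C$ is within $w_j/4$ of some $f_j\in\mathcal C_j$ in the supremum norm. Define
\[
N(f,w)=\#\{0\le t<m:\ |Z_t-f(t)|\le w\}.
\]

\begin{lem}\label{lem:occupation}
With probability at least $9/10$, $N(f,w)\le Cw\sqrt m$ for all $f\in\mathcal C$ and all $w\ge1$.
\end{lem}

\noindent{\bf Proof.}
Let $V=\sup_{f\in\mathcal C,\,w\ge1}N(f,w)/(w\sqrt m)$. This is finite, since $N\le m$.

Let $\psi_w(y)=|y|$ for $|y|\ge w$ and $\psi_w(y)=(y^2+w^2)/(2w)$ for $|y|\le w$. This function is convex and $1$-Lipschitz, with $\psi_w''=w^{-1}1_{(-w,w)}$. Put $a_w(y)=E\psi_w(y+\xi)-\psi_w(y)$. By Taylor's formula, $0\le a_w\le\sigma^2/(2w)$, and
\begin{equation}\label{alower}
a_w(y)\ge\frac{E\min(\xi^2,1/4)}{2w}=\frac cw\qquad\text{if } w\ge1,\ |y|\le w/2 .
\end{equation}
For $g\in\mathcal C$ define
\begin{align*}
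A_j(g)&=\sum_{t<m}a_{w_j}(Z_t-g(t)),\\
M_j(g)&=\sum_{t<m}\Big\{\psi_{w_j}(Z_{t+1}-g(t))-E\big[\psi_{w_j}(Z_{t+1}-g(t))\mid\mathcal F_t\big]\Big\},
\end{align*}
where $\mathcal F_t=\sigma(X_1,\ldots,X_t)$. Then
\[
A_j(g)+M_j(g)=\sum_{t<m}\{\psi_{w_j}(Z_{t+1}-g(t))-\psi_{w_j}(Z_t-g(t))\}.
\]
Replacing $g(t)$ by $g(t+1)$ in the first term changes this sum by at most $K\sqrt m$ and makes it telescope. Hence $A_j(g)+M_j(g)$ differs from $|Z_m|$ by at most $C\sqrt m$. Also $A_0(g)\le\sigma^2\sqrt m/2$. It follows that for $f\in\mathcal C$ and $J\le d$,
\begin{equation}\label{telescope}
A_J(f_J)\le C\sqrt m+\sum_{j=1}^J\{M_{j-1}(f_{j-1})-M_j(f_j)\}.
\end{equation}

Fix $g\in\mathcal C_{j-1}$ and $g'\in\mathcal C_j$ at distance at most $w_j$. The difference $M=M_{j-1}(g)-M_j(g')$ is the final value of a martingale with increments $D_t(Z_{t+1})-E[D_t(Z_{t+1})\mid\mathcal F_t]$, where
\[
D_t(z)=\psi_{2w_j}(z-g(t))-\psi_{w_j}(z-g'(t)).
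\]
The function $D_t$ is $2$-Lipschitz, is bounded by $2w_j$, and is constant on each of the two half-lines $|z-g(t)|\ge2w_j$. So the increments are bounded by $4w_j$.

Write $Y=Z_t-g(t)$. The conditional variance of the increment is at most $4\sigma^2$. If $|Y|\ge4w_j$ it is also at most $16w_j^2P(|\xi|\ge|Y|/2)$. It is therefore at most $C\min(1,w_j^2/Y^2)$, and the sum of the conditional variances satisfies
\[
\langle M\rangle\le C\sum_{r\ge0}4^{-r}N(g,2^rw_j)\le CVw_j\sqrt m .
\]

Let $0<\eta\le1/4$. Apply (F3) with $\theta=\eta2^{-j/4}/w_j$ and $v=C_12^{j/2}$. By \eqref{entropy} we can choose $C_1$, independently of $\eta$, so that with probability at least $9/10$, for all $j$ and all such pairs $(g,g')$,
\[
M\le\theta\langle M\rangle+v/\theta\le C(\eta V+\eta^{-1})2^{-j/4}\sqrt m .
\]
On this event \eqref{telescope} gives $A_J(f_J)\le C(\eta V+\eta^{-1})\sqrt m$ for all $f$ and $J$.

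If $1\le w\le\sqrt m/4$, choose $J$ with $w\le w_J/4<2w$. By \eqref{alower},
\[
N(f,w)\le N(f_J,w_J/2)\le CwA_J(f_J).
\]
If $w>\sqrt m/4$, then $N(f,w)\le m\le4w\sqrt m$. Thus $V\le C(\eta V+\eta^{-1})$ with $C$ independent of $\eta$. Taking $\eta$ small gives $V\le C$.
\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{thm:contacts}.}
Fix $j\le d$ and $g\in\mathcal C_j$, and let $u=w_j^2$. Call a time $t$ \textit{near} if $t\ge m$ or $|Z_t-g(t)|\le w_j$. Let $\tau_1$ be the first near time, and let $\tau_{r+1}$ be the first near time $t\ge\tau_r+u$. Say that trial $r$ succeeds if
\[
\max_{0\le v\le u}|Z_{\tau_r+v}-Z_{\tau_r}|\le2\sigma w_j .
\]
The trials are independent, and by (F1) each succeeds with probability at least $3/4$.

Put $R_j=C_22^j$ with $C_2$ a large integer. By Hoeffding's inequality, fewer than half of the first $R_j$ trials succeed with probability at most $e^{-R_j/8}$. By \eqref{entropy}, for large $C_2$ the probability that this happens for some $j$ and some $g\in\mathcal C_j$ is at most $1/20$.

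Let $E_m$ be the event that this does not happen, that the bound of Lemma~\ref{lem:occupation} holds, and that $\max_{t\le m}|Z_t|\le4\sigma\sqrt m$. Then $P(E_m)\ge1-\frac1{20}-\frac1{10}-\frac1{16}\ge\frac34$.

Suppose that $E_m$ occurs and $\tau_{R_j+1}<m$. The function $g$ varies by at most $Kw_j$ over $u$ steps, so the successful trials give
\[
N\big(g,(1+2\sigma+K)w_j\big)\ge uR_j/2=C_2w_j\sqrt m/2 .
\]
For large $C_2$ this contradicts Lemma~\ref{lem:occupation}. So on $E_m$, every $u$-separated set of near times in $[0,m)$ has at most $R_j=C_2\sqrt{m/u}$ elements.

On $E_m$, any $f$ as in the theorem that meets the walk belongs to $\mathcal C$, and its contact times are near for $g=f_j$. This proves the claim when $u$ is a power of $4$. The general case follows by rounding $u$ down.
\hfill$\Box$
\medskip

Call a chain \textit{$m$-flat} if $|y_i-\mu|\le K/\sqrt m$ for all $i$. We will use Theorem~\ref{thm:contacts} in the following form.

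\begin{cor}\label{cor:weights}
There is a constant $C_0$ such that, on $E_m$, every $m$-flat chain in $[0,m)$ with $k\ge1$ edges satisfies
\[
\prod_{i=1}^k(1+\ell_i/\lambda)^{-3}\ge e^{-C_0k},\qquad\text{where }\lambda=m/k^2 .
\]
\end{cor}

\noindent{\bf Proof.}
Interpolate the points $(t_i,Z_{t_i})$ linearly, and extend the first and last edges to $[0,m]$. This gives a function $f$ as in Theorem~\ref{thm:contacts}. The left endpoints of the edges with $\ell_i\ge u$ are $u$-separated. Hence $\#\{i:\ell_i\ge u\}\le C\sqrt{m/u}$ for all $u>0$, and
\[
\sum_i\log(1+\ell_i/\lambda)=\int_0^\infty\frac{\#\{i:\ell_i\ge u\}}{\lambda+u}\,du\le C\pi\sqrt{m/\lambda}=C\pi k. \eqno\Box
\]

\section{Greedy chains}
\label{sec:greedy}

For the lower bounds we assign a target slope to each edge in advance, and wait until the walk realizes it. Given $n$ and $r\in[n^{1/5},n^{1/4}]$, set
\begin{equation}\label{params}
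\ell=\lceil n/r^2\rceil,\qquad h=\frac{\ell}{6r\sqrt n},\qquad G(y)=\sum_{t=0}^{\ell-1}P(|S_t-yt|\le h).
\end{equation}
Then $h\le1/3$. With $\asymp$ denoting equality up to absolute constant factors,
\begin{equation}\label{sizes}
h\asymp\sqrt n/r^3,\qquad h\sqrt\ell\asymp n/r^4\ge1,\qquad h\ell\asymp n^{3/2}/r^5 .
\end{equation}

\begin{prop}\label{prop:greedy}
Let $J$ be an interval of length $\frac12n^{-1/2}$ contained in $[\mu-n^{-1/2},\mu+n^{-1/2}]$, and let $\bar G$ be the average of $G$ over $J$. If $\bar G\le Bh\sqrt\ell$ with $B\ge1$, then $P(L_n<\eps r)\le CB\eps$ for all $\eps>0$.
\end{prop}

The proof combines a greedy construction and a truncated Markov inequality, as in Angel, Balka and Peres (2017, Section 4), with the time reversal that Dvoretzky and Erd\H{o}s (1951) used to study the range of a walk.
\medskip

\noindent{\bf Proof.}
For $y\in J$ let $Y_t=S_t-yt$ and $\tau(y)=\inf\{t\ge\ell:|Y_t|\le h\}$. Call a time $u$ \textit{fresh} if $|Y_u-Y_v|>h$ for all $0\le v\le u-\ell$. Reversing the first $u$ steps shows that $P(\tau(y)>u)=P(u\text{ is fresh})$.

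Partition $\RR$ into intervals of length $h$. A fresh time $u$ occurs less than $\ell$ steps after the first visit of $Y$ to the interval containing $Y_u$. By the strong Markov property at that first visit, each visited interval accounts for at most $G(y)$ fresh times on average. By (F1), the expected number of intervals visited by time $n$ is at most $C\sqrt n/h$. Therefore
\begin{equation}\label{waiting}
E\min(\tau(y),n+1)=\sum_{u=0}^nP(\tau(y)>u)\le C\sqrt n\,G(y)/h .
\end{equation}

Since $L_n\ge1$, we may assume $1/r<\eps\le1/2$. Let $k=\lceil\eps r\rceil\le2\eps r$ and $s=|J|/k$. Then $s\ge3h/\ell$. For $U\in[0,1]$ put $v_i=\inf J+(i-1+U)s$, $1\le i\le k$. Start from $t_0=0$, and let $t_i-t_{i-1}$ be the time $\tau(v_i)$ computed for the walk restarted at $t_{i-1}$.

The slope of the $i$th edge is within $h/\ell\le s/3$ of $v_i$, so these times form a chain. By Markov's inequality and \eqref{waiting},
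\[
P(L_n<k)\le P(t_k>n)\le\frac{C}{h\sqrt n}\sum_{i=1}^kG(v_i).
\]
Averaging over $U$ bounds this by $Ck\bar G/(h\sqrt n)\le CBk\sqrt{\ell/n}\le CB\eps$.
\hfill$\Box$

\appendix
\section{Proofs for Section 1}

The upper bounds need four lemmas. The first turns a bound on a median into an exponential tail. The second controls chains with large slopes, and the last two control flat chains. The restart argument in the first lemma is taken from Angel, Balka and Peres (2017, Section 2).

\begin{lem}\label{lem:restart}
Let $I\subset\RR$, and let $\Lambda$ be the largest number of edges of a chain in $[0,n]$ with all slopes in $I$. Then $P(\Lambda\ge jk)\le P(\Lambda\ge k)^j$ for all integers $j,k\ge1$.
\end{lem}

\noindent{\bf Proof.}
Let $\tau_0=0$. Let $\tau_{i+1}$ be the first time $t$ such that $[\tau_i,t]$ contains a chain with $k$ edges and slopes in $I$. If $\Lambda\ge jk$, then $\tau_j\le n$, so each of the first $j$ increments $\tau_{i+1}-\tau_i$ is at most $n$. Now use the strong Markov property.
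\hfill$\Box$
\medskip

An \textit{$m$-window} is a set of times of the form $[bm,(b+1)m)$ with $b\ge0$ an integer. Call a chain \textit{$m$-steep} if the numbers $y_i-\mu$ are all greater than $K/(2\sqrt m)$, or all less than $-K/(2\sqrt m)$.

\begin{lem}\label{lem:steep}
If $K$ is large enough, depending only on $\sigma$, then the following holds for all integers $m,M,r\ge1$ with $m$ dividing $M$. The probability that some $m$-steep chain in $[0,M)$ meets at least $2r+1$ of the $m$-windows is at most $C(M/m)2^{-r}$.
\end{lem}

\noindent{\bf Proof.}
In this proof constants do not depend on $K$, and $K\ge8$. Partition $\RR$ into bins of length $\sqrt m$. Call $t$ \textit{marked} if it is the first time in its window at which $Z$ lies in the bin of $Z_t$. This event is $\mathcal F_t$-measurable. By (F1), given the past at any stopping time, the expected number of marked times from then until the end of the current window is at most $C$.

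Take a steep chain that meets $2r+1$ windows, and choose one of its times in every second one of them. Replace each chosen time by the marked time with the same window and bin. This gives marked times $\tau_0<\cdots<\tau_r$. The window indices of $\tau_{i-1}$ and $\tau_i$ differ by some $j_i\ge2$, and
\begin{equation}\label{jump}
|Z_{\tau_i}-Z_{\tau_{i-1}}|\ge\big(K(j_i-1)/2-2\big)\sqrt m\ge Kj_i\sqrt m/8 .
\end{equation}

Fix $t$ and condition on $\mathcal F_t$. For each $j$, stop at the first time in the $j$th later window at which $|Z-Z_t|\ge Kj\sqrt m/8$. This shows that the expected number of marked times that can follow $t$ in \eqref{jump} is at most
\[
C\sum_{j\ge2}P\Big(\max_{v\le2jm}|Z_v|\ge Kj\sqrt m/8\Big).
\]
By (F1), this is at most
\[
C\sum_{j\ge2}\Big\{2jm\,P\big(|\xi|\ge Kj\sqrt m/24\big)+\frac{C}{K^4j^2}\Big\}\le\frac C{K^2},
\]
which is at most $1/2$ for large $K$. The expected number of marked times in $[0,M)$ is at most $CM/m$. By successive conditioning, the expected number of sequences $(\tau_0,\ldots,\tau_r)$ is at most $C(M/m)2^{-r}$.
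\hfill$\Box$
\medskip

We now fix such a $K$. For $m$ a power of $4$, let $\Lambda_m$ be the largest number of edges of an $m$-flat chain in $[0,m)$. First moment bounds for convex chains are standard for independent points; see Ambrus and B\'ar\'any (2009). Here the chains are counted with the weights of Corollary~\ref{cor:weights}.

\begin{lem}\label{lem:flat}
$P(\Lambda_m\ge Cm^{1/4})\le1/2$.
\end{lem}

\noindent{\bf Proof.}
Let $k=\lceil Am^{1/4}\rceil$ with $A\ge1$, and let $\lambda=m/k^2$. Define a measure $\nu$ on $\RR$ by
\[
\nu(\cdot)=\sum_{t\ge1}(1+t/\lambda)^{-3}P\big(S_t/t\in\cdot\,,\ |Z_t|\le Kt/\sqrt m\big).
\]
By (F2),
\[
\nu(\RR)\le C\sum_{t\ge1}\frac{1+t/\sqrt m}{\sqrt t\,(1+t/\lambda)^3}
\le C\Big(\sqrt\lambda+\frac{\lambda^{3/2}}{\sqrt m}\Big)\le\frac{Ck}{A^2}.
\]
Give each $m$-flat chain with $k$ edges the weight $\prod_i(1+\ell_i/\lambda)^{-3}$. The increments along different edges are independent. So the expected total weight of those chains that start at a given time is
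\[
\nu^{\otimes k}\{y_1<\cdots<y_k\}\le\nu(\RR)^k/k!.
\]
By Corollary~\ref{cor:weights} and Markov's inequality,
\[
P(\Lambda_m\ge k,\ E_m)\le me^{C_0k}\nu(\RR)^k/k!\le m(C/A^2)^k .
\]
For large $A$ this is at most $me^{-k}\le1/4$. Since $P(E_m^c)\le1/4$, the lemma follows.
\hfill$\Box$
\medskip

In the lattice case, many chains differ only by small shifts of their times along lattice lines. The next proof counts each such cluster once.

\begin{lem}\label{lem:flatlattice}
Under {\bf W2}, $P(\Lambda_m\ge C\rho_m)\le1/2$.
\end{lem}

\noindent{\bf Proof.}
By Lemma~\ref{lem:flat} we may assume $\rho_m<m^{1/4}$. Then there are integers $p$ and $q\ge1$ such that $\rho=\rho_m$ satisfies
\[
\rho^5=q^2m^{3/2}D,\qquad D=|\mu-p/q|+m^{-1/2}.
\]
We may also assume $\rho\ge16K^2$, since otherwise $m$ is bounded. Set
\[
w=\Big\lfloor\frac{\sqrt m}{\rho^3D}\Big\rfloor=\Big\lfloor\frac{q^2m^2}{\rho^8}\Big\rfloor\ge1 .
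\]
Since $\rho^5\ge q^2m$, we have
\begin{equation}\label{wsmall}
qDw\le q\sqrt m/\rho^3\le\rho^{-1/2}\le1/(4K).
\end{equation}

Let $k=\lceil A\rho\rceil$ with $A\ge1$, and let $\lambda=m/k^2$. A chain with $2k+1$ edges contains $k$ consecutive edges whose slopes all lie strictly on one side of $p/q$. We treat slopes above $p/q$. The other case is the same, with the signs of $T$ and $y_i-p/q$ below reversed. At the cost of a factor $m$ in the first moment, we take $t_0=0$.

\textit{Itineraries.} Let $T_t=qS_t-pt\in\ZZ$. Along an edge of an $m$-flat chain with slopes above $p/q$, the increment
\[
z_i=T_{t_i}-T_{t_{i-1}}=q\ell_i(y_i-p/q)
\]
is a positive integer and is at most $KqD\ell_i$. By \eqref{wsmall}, $\ell_i\ge4w$.

Cover the possible values of $y_i-p/q$ by $k$ consecutive intervals $I_1,\ldots,I_k\subset[0,KD]$ of equal length $s\le2K/(k\sqrt m)$. The \textit{itinerary} of the chain is the sequence $(c_i,R_i,b_i,z_i)_{i\le k}$, where:
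\begin{itemize}
\item $c_1\le\cdots\le c_k$ and $y_i-p/q\in I_{c_i}$;
\item $R_i$ is the power of $2$ with $R_i/2<\ell_i\le R_i$;
\item $b_i=\lfloor t_i/w\rfloor$ is the index of the $w$-window containing $t_i$.
\end{itemize}
We consider only itineraries that arise from such a chain for some integer valued path. There are at most $4^k$ sequences $(c_i)$.

Fix $b_{i-1}$, $R_i=R$ and $I_{c_i}=[a,a+s]$. Then $1\le z_i\le q(a+s)R\le KqDR$. Given $z_i$, the length $\ell_i$ lies in the interval
\[
\{x\le R:\ qax\le z_i\le q(a+s)x\},
\]
which has length at most $Rs/(a+s)$. This leaves at most $3+Rs/((a+s)w)$ values of $b_i$. So the number of possible pairs $(b_i,z_i)$ is at most
\begin{equation}\label{cells}
3KqDR+qsR^2/w .
\end{equation}

\textit{The probability of an itinerary.} Say that the walk \textit{follows} an itinerary if, for each $i$, $T$ takes the value $z_1+\cdots+z_i$ at some time in window $b_i$. Let $\tau_i$ be the first such time, and put $\tau_0=0$. Window $b_i$ starts at least $\ell_i-2w\ge R_i/4$ steps after $\tau_{i-1}$.

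We have $T_t/q=Z_t+(\mu-p/q)t$, and $Dw\le1$ by \eqref{wsmall}. Hence, if $\tau_i$ exists, $Z_{\tau_i}$ is within $1$ of a number $x_i$ determined by the itinerary. By (F1), with conditional probability at least $3/4$ we then have
\[
|Z_{(b_i+1)w}-x_i|\le1+2\sigma\sqrt w .
\]
By (F2), this last event has probability at most $C\sqrt{w/R_i}$ given $\mathcal F_{\tau_{i-1}}$. So the walk follows the itinerary with probability at most $\prod_iC\sqrt{w/R_i}$.

\textit{The first moment.} Give an itinerary the weight $\prod_i(1+R_i/\lambda)^{-3}$. On $E_m$, by Corollary~\ref{cor:weights}, the itinerary of an $m$-flat chain in $[0,m)$ has weight at least $8^{-k}e^{-C_0k}$. By \eqref{cells}, the probability that $E_m$ occurs and that such a chain with $k$ slopes above $p/q$ exists is at most $m(CB)^k$, where
\[
B=\sum_{R=1,2,4,\ldots}\Big(qDR+\frac{qsR^2}{w}\Big)\frac{\sqrt{w/R}}{(1+R/\lambda)^3}
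\le C\Big(qD\sqrt{w\lambda}+\frac{qs\lambda^{3/2}}{\sqrt w}\Big).
\]
Now $\lambda\le m/(A\rho)^2$, $s\le2K/(A\rho\sqrt m)$ and $w\asymp\sqrt m/(\rho^3D)$. Therefore
\[
B\le C(A^{-1}+A^{-4})\frac{q\sqrt D\,m^{3/4}}{\rho^{5/2}}\le\frac CA .
\]
For large $A$ we get $m(CB)^k\le me^{-k}\le1/8$, because $k\ge Am^{1/5}$. Adding the two sides of $p/q$ and $P(E_m^c)$ gives $P(\Lambda_m\ge2k+1)\le1/2$.
\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}: upper bounds.}
Let $r_m=m^{1/4}$ in general, and $r_m=\rho_m$ under {\bf W2}. In both cases $r_m\ge1$ and
\begin{equation}\label{scaling}
(M/m)^{1/5}r_m\le r_M\le(M/m)^{3/10}r_m\qquad\text{for } m\le M .
\end{equation}
Let $M=4^d$ be the least power of $4$ exceeding $n$, and put $m_j=4^{-j}M$ for $0\le j\le d$. The interval $[0,M)$ consists of $4^j$ windows of length $m_j$.

By Lemmas~\ref{lem:restart}--\ref{lem:flatlattice} and a union bound, with probability at least $1/2$ the following hold for all $j\le d$:
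\begin{itemize}
\item every $m_j$-steep chain in $[0,M)$ meets at most $C(j+1)$ of these windows;
\item every $m_j$-flat chain inside one of these windows has at most $C(j+1)r_{m_j}$ edges.
\end{itemize}

Split any chain in $[0,n]$ into consecutive subchains according to the value of $y_i-\mu$. The subchain with $|y_i-\mu|\le K/\sqrt M$ has at most $Cr_M$ edges. For $1\le j\le d$ and either sign, the subchain with
\[
K/(2\sqrt{m_j})<\pm(y_i-\mu)\le K/\sqrt{m_j}
\]
is both $m_j$-steep and $m_j$-flat. It therefore has at most $C(j+1)^2r_{m_j}$ edges, including those that join different windows. The two subchains with $\pm(y_i-\mu)>K$ are $1$-steep, and have at most $C(d+1)$ edges. By \eqref{scaling},
\[
L_n\le C\sum_{j=0}^d(j+1)^2r_{m_j}\le Cr_M\sum_{j\ge0}(j+1)^24^{-j/5}\le Cr_n
\]
with probability at least $1/2$. Lemma~\ref{lem:restart} now gives \eqref{UB}.
\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}: lower bounds.}
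In each case we verify $\bar G\le Ch\sqrt\ell$ and apply Proposition~\ref{prop:greedy}. By \eqref{sizes}, bounded terms in $\bar G$ are harmless.

(i) Take $r=n^{1/5}$ and any admissible $J$. For $t\ge1$, the set of $y\in J$ with $|S_t-yt|\le h$ has length at most $2h/t$. It is empty unless $|Z_t|\le h+t/\sqrt n$. Thus
\begin{equation}\label{average}
\bar G\le1+\sum_{t=1}^{\ell-1}\min\Big(1,\frac{4h\sqrt n}{t}\Big)P\big(|Z_t|\le h+t/\sqrt n\big).
\end{equation}
By (F2), the probability here is at most $C(1+t/\sqrt n)/\sqrt t$. Hence
\[
\bar G\le1+C(h\sqrt n)^{1/2}+Ch\sqrt\ell .
\]
By \eqref{sizes}, $(h\sqrt n)^{1/2}\asymp n^{1/5}\asymp h\sqrt\ell$.

(ii) Take $r=n^{1/4}$. By (F2) there is $\theta<1$ such that $P(|S_t-yt|\le h)\le C(h/\sqrt t+\theta^t)$ for all $y$ and $t\ge1$. So $G(y)\le C(1+h\sqrt\ell)$.

(iii) Take $r=\rho_n$, and let $Q=r^3/(4\sqrt n)\le n^{1/4}/4$. Distinct fractions with denominators at most $Q$ differ by at least $16n^{-1/2}$. So at most one of them is within $2n^{-1/2}$ of $\mu$. Let $J$ be one of the two intervals $\mu\pm[\frac12,1]n^{-1/2}$, chosen on the side of $\mu$ opposite to that fraction if there is one. For $y\in J$ and all integers $p$ and $1\le q\le Q$, we then have
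\[
|y-p/q|\ge\tfrac13\big(|\mu-p/q|+n^{-1/2}\big).
\]
By \eqref{rho} and \eqref{sizes}, it follows that
\begin{equation}\label{dioph}
q\,|qy-p|\ge\frac{r^5}{3n^{3/2}}\ge\frac{c}{h\ell}.
\end{equation}

Fix $y\in J$ and let $\Gamma=\{(t,x)\in\ZZ^2:|x-ty|\le h\}$. By (F2),
\[
G(y)\le1+C\sum_{(t,x)\in\Gamma,\ 1\le t<\ell}t^{-1/2}.
\]
Let $(q,p)$ be the point of $\Gamma$ with the least $q\ge1$. It exists by Dirichlet's theorem, and by minimality it is a primitive vector.

Consider first the multiples $j(q,p)$. If $q\le Q$, only those with $j\le h/|qy-p|$ lie in $\Gamma$. By \eqref{dioph} they contribute at most
\[
2\big(h/(q|qy-p|)\big)^{1/2}\le Ch\sqrt\ell .
\]
If $q>Q$, they contribute at most $2\sqrt\ell/q\le Ch\sqrt\ell$, since $Q\asymp1/h$.

Suppose next that $\Gamma$ has a point with $1\le t\le R$ that is not a multiple of $(q,p)$. Then the parallelogram $\{|t|\le R,\ |x-ty|\le h\}$, of area $4hR$, contains three non-collinear lattice points. By (F5) it contains at most $24hR$ lattice points. So for every $R$, at most $24hR$ of the non-multiples have $1\le t\le R$. Summing over dyadic ranges of $t$ shows that they contribute at most $Ch\sqrt\ell$. Thus $G(y)\le Ch\sqrt\ell$ for all $y\in J$.
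\hfill$\Box$
\medskip

\noindent{\bf Proof of Corollary~\ref{cor:lattice}.}
Write $F_n(q)=q^2n+q\|q\mu\|n^{3/2}$.

(i) If $q\mu\in\ZZ$, then $n^{1/5}\le\rho_n\le q^{2/5}n^{1/5}$.

(ii) The arithmetic--geometric mean inequality gives
\[
F_n(q)\ge2(q^3\|q\mu\|)^{1/2}n^{5/4}.
\]
This proves sufficiency. For necessity we may assume that $\mu$ is irrational, by (i). Taking $n=\lceil(q/\|q\mu\|)^2\rceil$ gives $F_n(q)\le C(q^3\|q\mu\|)^{1/2}n^{5/4}$. So $\inf_n\rho_n/n^{1/4}=0$ when $\inf_qq^3\|q\mu\|=0$. The last assertion follows from the Borel--Cantelli lemma.

(iii) Let $q'\ge2$ be the denominator of a continued fraction convergent of $\mu$, and let $n=(q')^8$. For $q\ge q'$ we have $F_n(q)\ge n^{5/4}$. For $q<q'$, (F5) gives $F_n(q)\ge n^{3/2}/(2q')\ge n^{5/4}$. Hence $\rho_n=n^{1/4}$ for infinitely many $n$.

If $\nu>\omega$, then $q\|q\mu\|\ge c_\nu q^{2-\nu}$ for all $q$. Treating $q\ge n^{1/(2\nu)}$ and $q<n^{1/(2\nu)}$ separately gives $F_n(q)\ge c_\nu'n^{1+1/\nu}$. If $0<\nu<\omega$, there are infinitely many $q$ with $q\|q\mu\|\le q^{2-\nu}$. For these, $n=\lceil q^{2\nu}\rceil$ gives $F_n(q)\le Cn^{1+1/\nu}$. Letting $\nu\to\omega$ yields the lower limit.
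\hfill$\Box$
\medskip

\noindent{\bf Proof of Corollary~\ref{cor:minimal}.}
For a lattice law we may assume {\bf W2}. The rational case is Corollary~\ref{cor:lattice}(i). If $\mu$ is irrational, then $F_n(q)/n\to\infty$ for each fixed $q$, while $F_n(q)/n\ge q^2$ for all $q$. So $\rho_n/n^{1/5}\to\infty$.

Now let the law be non-lattice. Fix $A>1$, and put $r=An^{1/5}$ and $\delta=A^{-5/2}$. Take $n$ so large that $r\le n^{1/4}$ and $h\le\delta$. For $t\le\delta\sqrt n$, (F2) bounds the probability in \eqref{average} by $C(\delta/\sqrt t+\theta^t)$, where $\theta<1$ depends on $\delta$. For larger $t$ we use the same bound as before. This gives
\[
\bar G\le C\delta(h\sqrt n)^{1/2}+\frac{C}{1-\theta}+\frac{Ch\sqrt n}{(\delta\sqrt n)^{1/2}}+Ch\sqrt\ell .
\]
We have $\delta(h\sqrt n)^{1/2}\asymp A^{-4}n^{1/5}\asymp h\sqrt\ell$. For fixed $A$, the two middle terms are $O(n^{3/20})$. So $\bar G\le Ch\sqrt\ell$ for large $n$, with $C$ independent of $A$. Proposition~\ref{prop:greedy} with $\eps=A^{-1/2}$ gives
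\[
\limsup_{n\to\infty}P\big(L_n<A^{1/2}n^{1/5}\big)\le CA^{-1/2}.
\]
Letting $A\to\infty$ completes the proof.
\hfill$\Box$

\section{Standard Facts}

\noindent{\bf (F1)} \textit{Maximal inequalities.}
Let $Z_t^*=\max_{v\le t}|Z_v|$. The inequalities of Kolmogorov and Doob give $P(Z_t^*\ge a)\le t\sigma^2/a^2$ and $EZ_t^*\le2\sigma\sqrt t$. Moreover,
\[
P(Z_t^*\ge3a)\le tP(|\xi|\ge a)+(t\sigma^2/a^2)^2 .
\]
This is a form of the inequality of Hoffmann-J{\o}rgensen (1974). To see it, note that if no centered step has size $a$ or more, the walk must move a distance $a$ again after first leaving $(-a,a)$.
\smallskip

\noindent{\bf (F2)} \textit{Concentration functions.}
For every nondegenerate step law, all $t\ge1$ and all $w\ge0$,
\[
\sup_xP(|S_t-x|\le w)\le C(1+w)/\sqrt t .
\]
Esseen's inequality bounds the left side, for $w>0$, by $Cw\int_{-1/w}^{1/w}|Ee^{iuX_1}|^t\,du$. Both results can be found in Petrov (1995, Chapters 1 and 2). For a non-lattice law, $|Ee^{iuX_1}|\le e^{-cu^2}$ on $[-1,1]$. So for $0<w\le1$ the left side is at most
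\[
C(w/\sqrt t+\theta^t),\qquad\theta=\sup_{1\le|u|\le1/w}|Ee^{iuX_1}|<1 .
\]
Under {\bf W1} the law is non-lattice, and $\theta$ is bounded away from $1$ uniformly in $w$.
\smallskip

\noindent{\bf (F3)} \textit{Martingales.}
Let $M$ be a sum of martingale differences bounded by $b$ in absolute value, and let $\langle M\rangle$ be the sum of their conditional variances. For $0<\theta\le1/b$ and $v>0$,
\[
P(M>\theta\langle M\rangle+v/\theta)\le e^{-v}.
\]
Indeed, $e^x\le1+x+x^2$ on $[-1,1]$ gives $E\exp(\theta M-\theta^2\langle M\rangle)\le1$; see Freedman (1975).
\smallskip

\noindent{\bf (F4)} \textit{Entropy of convex functions.}
For $0<\delta\le1$, the class of convex functions on $[0,1]$ that are bounded by $B$ and $B$-Lipschitz has a $\delta$-net in the supremum norm with at most $\exp(C_B\delta^{-1/2})$ elements (Bronshtein, 1976). The net can be taken inside the class.
\smallskip

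\noindent{\bf (F5)} \textit{Lattice points and continued fractions.}
A planar convex set of area $a$ that contains three non-collinear points of $\ZZ^2$ contains at most $2a+2\le6a$ such points. This follows from Pick's formula applied to their convex hull. If $q'$ is the denominator of a convergent of an irrational $\mu$, then $\|q\mu\|\ge1/(2q')$ for all $1\le q<q'$; see Khinchin (1964).

\section*{References}
\begingroup
\small\parindent0pt\parskip3pt

Abramson, J., Pitman, J., Ross, N. and Uribe Bravo, G. (2011). Convex minorants of random walks and L\'evy processes. {\it Electron. Commun. Probab.} {\bf 16}, 423--434.

Ambrus, G. and B\'ar\'any, I. (2009). Longest convex chains. {\it Random Structures Algorithms} {\bf 35}, 137--162.

Angel, O., Balka, R. and Peres, Y. (2017). Increasing subsequences of random walks. {\it Math. Proc. Cambridge Philos. Soc.} {\bf 163}, 173--185.

Bass, R. F. and Burdzy, K. (2001). The supremum of Brownian local times on H\"older curves. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 37}, 627--642.

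Bass, R. F. and Burdzy, K. (2023). The supremum of Brownian local times on H\"older curves, II. arXiv:2307.13001.

Bates, E. and Sen, A. (2026). Longest convex chains with i.i.d.\ points. arXiv:2608.09105.

Bronshtein, E. M. (1976). $\eps$-entropy of convex sets and functions. {\it Siberian Math. J.} {\bf 17}, 393--398.

Dvoretzky, A. and Erd\H{o}s, P. (1951). Some problems on random walk in space. {\it Proc. Second Berkeley Symp. Math. Statist. Probab.}, 353--367.

Erd\H{o}s, P. and Szekeres, G. (1935). A combinatorial problem in geometry. {\it Compositio Math.} {\bf 2}, 463--470.

Freedman, D. A. (1975). On tail probabilities for martingales. {\it Ann. Probab.} {\bf 3}, 100--118.

Hoffmann-J{\o}rgensen, J. (1974). Sums of independent Banach space valued random variables. {\it Studia Math.} {\bf 52}, 159--186.

Khinchin, A. Ya. (1964). {\it Continued Fractions}. University of Chicago Press.

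Petrov, V. V. (1995). {\it Limit Theorems of Probability Theory}. Oxford University Press.

Sparre Andersen, E. (1954). On the fluctuations of sums of random variables II. {\it Math. Scand.} {\bf 2}, 195--223.

\endgroup
\end{document}
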